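\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\TN}{\operatorname{T}_N}
\newcommand{\e}{\mathbf e}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vx}{\mathbf x}
\newcommand{\vQ}{\mathbf Q}
\newcommand{\vzero}{\mathbf 0}

\begin{document}

\title[Cat maps and averaging over the Planck constant]
{Quantum ergodicity for higher dimensional cat maps by averaging over the Planck constant}
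\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Kurlberg, A.~Ostafe, Z.~Rudnick and I.~E.~Shparlinski have proved that, for a natural class of matrices in $\Sp(2g,\Z)$, all eigenfunctions of the quantized cat map become uniformly distributed as the inverse Planck constant $N$ grows along a set of density one. We give a short proof of this theorem. It uses the Cauchy inequality, the growth of one linear recurrence sequence, and the classical bound of van der Corput for $\sum_N \exp(2\pi i w/N)$. Neither the factorization of $N$ nor the order of the matrix modulo $N$ plays any role. The same proof applies whenever no power of the matrix has a nonzero invariant rational isotropic subspace, and this condition is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The quantized cat map and its eigenfunctions}

The quantized cat map of Hannay and Berry~\cite{HB} is one of the few chaotic systems in which the distribution of every eigenfunction can be studied. The purpose of this paper is to give a simple proof of the main theorem of Kurlberg, Ostafe, Rudnick and Shparlinski~\cite{KORS}, which concerns these maps in arbitrary dimension. We begin with the model, normalized as in~\cite{KORS}.

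Write $\e(z)=\exp(2\pi i z)$ and $\e_k(z)=\e(z/k)$. For row vectors $\vm=(\vm_1,\vm_2)$ and $\vn=(\vn_1,\vn_2)$ in $\Q^g\times\Q^g$, put
\[
\omega(\vm,\vn)=\vm_1\cdot\vn_2-\vm_2\cdot\vn_1 .
\]
The integer matrices preserving $\omega$ form the group $\Sp(2g,\Z)$, which acts on the torus $\TT^{2g}=\R^{2g}/\Z^{2g}$. For an integer $N\ge1$, the space of states is $\HN=L^2((\Z/N\Z)^g)$. Each $\vn\in\Z^{2g}$ gives a unitary operator on $\HN$,
\begin{equation}\label{eq:T}
(\TN(\vn)\varphi)(\vQ)=\e_{2N}(\vn_1\cdot\vn_2)\,\e_N(\vn_2\cdot\vQ)\,\varphi(\vQ+\vn_1).
\end{equation}
A direct computation gives $\TN(\vm)\TN(\vn)=\e_{2N}(\omega(\vm,\vn))\TN(\vm+\vn)$, and hence
\begin{equation}\label{eq:comm}
\TN(\vm)\TN(\vn)=\e_N(\omega(\vm,\vn))\,\TN(\vn)\TN(\vm).
\end{equation}
A function $f\in C^\infty(\TT^{2g})$ with Fourier coefficients $\widehat f(\vn)$ is quantized as
\[
\OPN(f)=\sum_{\vn\in\Z^{2g}}\widehat f(\vn)\TN(\vn).
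\]

The quantization of $A\in\Sp(2g,\Z)$ is a unitary operator $U_N(A)$ on $\HN$ with the exact Egorov property
\begin{equation}\label{eq:egorov}
U_N(A)^*\TN(\vn)U_N(A)=\TN(\vn A),\qquad \vn\in\Z^{2g}.
\end{equation}
It exists for all $N$ if $A\equiv I \bmod 2$, and also under a weaker parity condition, see~\cite{Kel}. As in~\cite{KORS}, such a condition is assumed throughout. We use nothing about $U_N(A)$ beyond~\eqref{eq:egorov}.

For ergodic $A$, most members of any orthonormal eigenbasis of $U_N(A)$ become uniformly distributed as $N\to\infty$, see~\cite{BdB}. To control all eigenfunctions, together with the off-diagonal matrix coefficients, one considers
\[
\Delta_A(f,N)=\max_{\psi,\psi'}\left|\langle\OPN(f)\psi,\psi'\rangle-\langle\psi,\psi'\rangle\int_{\TT^{2g}}f(\vx)\,d\vx\right|,
\]
where $\psi$ and $\psi'$ run over the eigenfunctions of $U_N(A)$ of norm one. We say that $A$ satisfies \emph{quantum unique ergodicity (QUE) along} an infinite set $\cN$ of positive integers if
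\begin{equation}\label{eq:QUE}
\lim_{\substack{N\to\infty\\ N\in\cN}}\Delta_A(f,N)=0\qquad\text{for all } f\in C^\infty(\TT^{2g}).
\end{equation}

Already for $g=1$ some values of $N$ must be left out, because of the scars found by Faure, Nonnenmacher and De Bi\`evre~\cite{FND}. In this dimension, Kurlberg and Rudnick~\cite{KR} proved that all eigenfunctions are uniformly distributed along a set of density one. Bourgain~\cite{Bou2} obtained a power saving for almost all $N$, and Ostafe, Shparlinski and Voloch~\cite{OSV} gave an explicit exponent.

\subsection{Higher dimensions}

For $g\ge2$ there is a further obstruction, discovered by Kelmer~\cite{Kel}. A subspace of $\Q^{2g}$ is \emph{isotropic} if $\omega$ vanishes identically on it, and a nonzero $A$-invariant isotropic subspace produces scars. (We let $A$ act on row vectors. The action on columns gives the same condition, since the transpose of $A$ is conjugate to $A^{-1}$ in $\Sp(2g,\Z)$.) In the absence of such subspaces one has the following result, which is~\cite[Theorem~1.2]{KORS}.

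\begin{theorem}[Kurlberg, Ostafe, Rudnick and Shparlinski]\label{thm:KORS}
Suppose that the characteristic polynomial of $A\in\Sp(2g,\Z)$ is separable, that no quotient of two distinct eigenvalues of $A$ is a root of unity, and that $A$ has no nonzero invariant rational isotropic subspace. Then $A$ satisfies QUE along a set $\cN$ of asymptotic density $1$.
\end{theorem}

The proof in~\cite{KORS} first treats primes modulo which the characteristic polynomial splits, using Bourgain's bound for Mordell sums~\cite{Bou1}, which rests on the sum-product theorem. It then passes to almost all $N$ through a tensor factorization of $\HN$, a sieve, and a study of multiplicative orders. Reducible characteristic polynomials require a second tensor factorization, coming from the Weil representation. To our knowledge this has been the only proof for $g\ge2$; see the recent account in~\cite{BS2}. The later work of Bhakta and Shparlinski~\cite{BS1,BS2} gives a power saving when $N$ runs through the powers of a suitable fixed prime.

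Our proof needs none of these tools. It also uses only the following consequence of the hypotheses of Theorem~\ref{thm:KORS}:
\begin{equation}\label{eq:H}
\begin{gathered}
\text{none of the matrices $A^q$, $q=1,2,\ldots$, has a nonzero}\\
\text{invariant rational isotropic subspace.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
If $A\in\Sp(2g,\Z)$ satisfies~\eqref{eq:H}, then $A$ satisfies QUE along a set $\cN$ of asymptotic density $1$.
\end{theorem}

The proofs of both theorems are complete at the end of \S~\ref{sec:proof}. In \S~\ref{sec:sharp} we add that~\eqref{eq:H} is necessary, and that it allows repeated eigenvalues. As in the statement in~\cite{KORS}, no rate of convergence is claimed.

\subsection{Plan of the proof}

For $\vn\in\Z^{2g}$ let
\[
\mu_N(\vn)=\max_{\psi,\psi'}|\langle\TN(\vn)\psi,\psi'\rangle|\le 1,
\]
with $\psi,\psi'$ as in the definition of $\Delta_A(f,N)$. It is enough to show that, for each fixed $\vn\ne\vzero$, this quantity is small on average over $x<N\le2x$. There are three steps.

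\begin{itemize}
\item[(i)] By~\eqref{eq:egorov}, the modulus of a matrix coefficient does not change when $\vn$ is replaced by $\vn A^t$. On the other hand, by~\eqref{eq:comm}, many operators $\TN(\vn A^t)$ can have large coefficients simultaneously only if their commutators are correlated. This bounds $\mu_N(\vn)^8$ by an average of terms $\e(w/N)$, where each $w$ is a signed sum of four values of the sequence $\omega(\vn,\vn A^t)$; see \S~\ref{sec:comm}.

\item[(ii)] We use the times $t=s,2s,\ldots,Ks$, where $K$ is fixed and $s$ is of order $\log x$. The same $s$ serves for all $N\in(x,2x]$, so the integers $w$ do not depend on $N$. By~\eqref{eq:H} the sequence $\omega(\vn,\vn A^t)$ grows exponentially, and for a suitable $s$ most of the numbers $|w|$ lie between $x^2$ and $x^{6K}$; see \S~\ref{sec:growth} and \S~\ref{sec:mean}.

\item[(iii)] For such $w$, the sum of $\e(w/N)$ over $x<N\le2x$ is $o(x)$ by van der Corput's derivative test; see \S~\ref{sec:vdc}. This textbook estimate is the only external result that we use.
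\end{itemize}

The simplification comes from step~(i). In~\cite{KR,Bou2,KORS}, the norm of a time average of $\TN(\vn)$ is bounded by a trace. This costs a factor $\dim\HN=N^g$, which must be recovered from very long orbits. The inequality in step~(i) has no such factor, so a bounded number of times and any amount of cancellation are enough.

Averaging along the orbit of $\vn$ is taken from~\cite{KR}. The principle that non-commutativity forces small expectations is also not new. Narnhofer and Thirring~\cite{NT} used almost anticommuting time translates to show that, for almost every value of the deformation parameter, the trace is the only invariant state of the cat map on the noncommutative two-torus. Our argument can be viewed as a counterpart of theirs for the parameters $1/N$. Inequalities similar in spirit to Lemma~\ref{lem:comm}, for operators which commute or anticommute, appear in~\cite{GHG,HO}.

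\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le cY$ for some constant $c$, and $X\asymp Y$ if $X\ll Y\ll X$. Implied constants, and the meaning of ``sufficiently large'', may depend on $A$, on $\vn$ and on the fixed parameters $K$ and $C$ below, but not on $N$, $x$ or $s$. Inner products are linear in the first variable.

\section{Bounding $\TN$ via the commutation relations}\label{sec:comm}

The following inequality holds for arbitrary states, and does not involve the matrix $A$.

\begin{lemma}\label{lem:comm}
For any $\vm_1,\ldots,\vm_K\in\Z^{2g}$ and any $\psi,\psi'\in\HN$ of norm one,
\[
\left(\frac1K\sum_{i=1}^K|\langle\TN(\vm_i)\psi,\psi'\rangle|\right)^{8}
\le\frac1{K^4}\sum_{i,j,k,\ell=1}^K\e_N\bigl(\omega(\vm_i-\vm_k,\vm_j-\vm_\ell)\bigr).
\]
\end{lemma}

\begin{proof}
Let $T_i$ be $\TN(\vm_i)$ multiplied by a scalar of modulus one, chosen so that $\langle T_i\psi,\psi'\rangle\ge0$. Put
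\[
\Sigma=\sum_i\langle T_i\psi,\psi'\rangle,\qquad
\zeta_{ij}=\e_N(\omega(\vm_i,\vm_j)),\qquad
\varphi_i=T_i^*\psi .
\]
The $\varphi_i$ are unit vectors. By~\eqref{eq:comm} we have $T_iT_j=\zeta_{ij}T_jT_i$. Multiplying by $T_j^*$ on both sides gives $T_j^*T_i=\zeta_{ij}T_iT_j^*$, and therefore
\[
\langle T_i\psi,T_j\psi\rangle=\zeta_{ij}\langle\varphi_j,\varphi_i\rangle .
\]
Hence, by the Cauchy inequality in $\HN$,
\[
\Sigma^2\le\Bigl\|\sum_iT_i\psi\Bigr\|^2
=\sum_i\Bigl\langle\sum_j\zeta_{ij}\varphi_j,\varphi_i\Bigr\rangle
\le\sum_i\Bigl\|\sum_j\zeta_{ij}\varphi_j\Bigr\| .
\]
The Cauchy inequality in $i$ now gives
\[
\Sigma^4\le K\sum_{j,\ell}\langle\varphi_j,\varphi_\ell\rangle\sum_i\zeta_{ij}\overline{\zeta_{i\ell}}
\le K\sum_{j,\ell}\Bigl|\sum_i\zeta_{ij}\overline{\zeta_{i\ell}}\Bigr| ,
\]
and the Cauchy inequality in $(j,\ell)$ gives
\[
\Sigma^8\le K^4\sum_{j,\ell}\Bigl|\sum_i\zeta_{ij}\overline{\zeta_{i\ell}}\Bigr|^2
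=K^4\sum_{i,j,k,\ell}\zeta_{ij}\,\overline{\zeta_{i\ell}}\,\overline{\zeta_{kj}}\,\zeta_{k\ell}.
\]
Since $\omega$ is bilinear, the last summand is $\e_N(\omega(\vm_i-\vm_k,\vm_j-\vm_\ell))$. It remains to divide by $K^8$.
\end{proof}

\section{Linear recurrences and exponential sums}

\subsection{Growth of the symplectic products}\label{sec:growth}

In this subsection $A$ satisfies~\eqref{eq:H} and $\vn\in\Z^{2g}$ is a fixed nonzero vector. Define the integers
\[
u(t)=\omega(\vn,\vn A^t),\qquad t\in\Z .
\]
Since $\omega$ is alternating and $A$-invariant,
\begin{equation}\label{eq:u}
\omega(\vn A^{t},\vn A^{t'})=u(t'-t),\qquad u(-t)=-u(t),\qquad u(0)=0 .
\end{equation}

\begin{lemma}\label{lem:unbounded}
The matrix $A$ is diagonalizable over $\C$, and the sequence $u(t)$, $t\ge0$, is unbounded.
\end{lemma}

\begin{proof}
If $W\subseteq\Q^{2g}$ is an $A$-invariant subspace, then so is its orthogonal $W^\perp$ with respect to $\omega$. The space $W\cap W^\perp$ is invariant and isotropic, hence zero, so $W^\perp$ is an invariant complement of $W$. Thus $A$ is semisimple over $\Q$, and so diagonalizable over $\C$.

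By the Cayley--Hamilton theorem, $u$ satisfies a linear recurrence of order $2g$, which can be run in both directions because $A$ is invertible. If $u$ were bounded, some block of $2g$ consecutive values would occur twice, and so $u$ would be periodic, say with period $q$. By~\eqref{eq:u} we would then have $\omega(\vn A^{qi},\vn A^{qj})=u(0)=0$ for all $i,j\in\Z$. The vectors $\vn A^{qi}$ would span a nonzero $A^q$-invariant rational isotropic subspace, contrary to~\eqref{eq:H}.
\end{proof}

Several eigenvalues may have the same modulus, so $u(t)$ need not be large for every $t$. However, it is large along suitable progressions.

\begin{lemma}\label{lem:growth}
There is $\rho>1$ with the following property. For every fixed integer $K\ge1$ and every sufficiently large real $S$, there is an integer $s\in[S,2S]$ such that
\[
|u(as)|\asymp\rho^{as},\qquad a=1,\ldots,K .
\]
\end{lemma}

\begin{proof}
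Let $\Gamma$ be the multiplicative group generated by the numbers $\lambda/|\lambda|$, where $\lambda$ runs over the eigenvalues of $A$. For some $q\ge1$ the group $\{\gamma^q:\gamma\in\Gamma\}$, which is the one attached to $A^q$, is torsion-free. The matrix $A^q$ also satisfies~\eqref{eq:H}. Moreover the lemma for $A^q$, applied with $S/q$, gives the lemma for $A$ on replacing $\rho$ and $s$ by $\rho^{1/q}$ and $qs$. So we may assume that $\Gamma$ is free abelian, with basis $z_1,\ldots,z_r$, where $r\ge0$.

By Lemma~\ref{lem:unbounded} we can write $u(t)=\sum_\lambda c_\lambda\lambda^t$, summed over the distinct eigenvalues, and $\rho=\max\{|\lambda|:c_\lambda\ne0\}$ exceeds $1$. Thus, as $t\to+\infty$,
\begin{equation}\label{eq:v}
u(t)=\rho^t\bigl(v(t)+o(1)\bigr),\qquad\text{where}\quad v(t)=\sum_{|\lambda|=\rho}c_\lambda(\lambda/\rho)^t .
\end{equation}
The numbers $\lambda/\rho$ in this sum are distinct elements of $\Gamma$, so $v(t)=P(z_1^t,\ldots,z_r^t)$ for a nonzero Laurent polynomial $P$. The Laurent polynomial $\prod_{a=1}^KP(X_1^a,\ldots,X_r^a)$ is then nonzero as well. Substituting $X_i=z_i^s$, we obtain
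\[
F(s):=\prod_{a=1}^Kv(as)=\sum_{\gamma\in\Gamma}b_\gamma\gamma^s ,
\]
a finite sum in which some coefficient $b_{\gamma_0}$ is nonzero.

All $\gamma\in\Gamma$ have modulus one. Summing geometric progressions, we see that the mean of $F(s)\gamma_0^{-s}$ over the integers $s\in[S,2S]$ is $b_{\gamma_0}+O(1/S)$. So for large $S$ one of these integers satisfies $|F(s)|\ge|b_{\gamma_0}|/2$. Since $v$ is bounded, every factor of $F(s)$ then satisfies $|v(as)|\asymp1$, and the result follows from~\eqref{eq:v}.
\end{proof}

\subsection{Exponential sums over the inverse Planck constant}\label{sec:vdc}

We recall van der Corput's derivative test, see~\cite[Theorems~5.9, 5.11 and~5.13]{Tit} or~\cite[Equation~(1)]{HeBr}. Let $\nu\ge2$ be an integer, $M=2^\nu$ and $x\ge1$. Suppose that a real function $\Phi$ has $\nu$ continuous derivatives on $[x,2x]$, and that $0<\Lambda\le|\Phi^{(\nu)}(y)|\le h\Lambda$ on this interval. Then
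\begin{equation}\label{eq:vdc}
\sum_{x<N\le2x}\e(\Phi(N))\ll x\Lambda^{1/(M-2)}+x^{1-4/M}\Lambda^{-1/(M-2)},
\end{equation}
where the implied constant depends only on $\nu$ and $h$. We need the following standard special case.

\begin{lemma}\label{lem:vdc}
Fix $C\ge2$. As $x\to\infty$, uniformly for real $w$ with $x^2\le|w|\le x^C$, we have
\[
\sum_{x<N\le2x}\e(w/N)=o(x).
\]
\end{lemma}

\begin{proof}
Define the integer $\nu$ by $x^{\nu-1/2}<|w|\le x^{\nu+1/2}$, so that $2\le\nu\le C+1$. Apply~\eqref{eq:vdc} to $\Phi(y)=w/y$, with $\Lambda=\nu!\,|w|(2x)^{-\nu-1}$ and $h=2^{\nu+1}$. We have $x^{-3/2}\ll\Lambda\ll x^{-1/2}$ and $M/2\le M-2\le M$. Hence the sum is
\[
\ll x^{1-1/(2M)}+x^{1-4/M+3/M}\ll x^{1-1/(2M)},
\]
which is $o(x)$ because $M\le2^{C+1}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:KORS} and~\ref{thm:main}}\label{sec:proof}

\subsection{The mean value of the matrix coefficients}\label{sec:mean}

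\begin{prop}\label{prop:mean}
If $A$ satisfies~\eqref{eq:H}, then for every nonzero $\vn\in\Z^{2g}$,
\[
\sum_{N\le x}\mu_N(\vn)^8=o(x),\qquad x\to\infty .
\]
\end{prop}

\begin{proof}
By dyadic subdivision, it suffices to prove this for the sum over $x<N\le2x$. Fix $K\ge1$ and let $x$ be large. Let $s$ be given by Lemma~\ref{lem:growth} with $S=3\log x/\log\rho$, so that
\begin{equation}\label{eq:size}
x^3\le\rho^s\le x^6 .
\end{equation}

If $\psi,\psi'$ are eigenfunctions of $U=U_N(A)$, then by~\eqref{eq:egorov}
\[
|\langle\TN(\vn A^t)\psi,\psi'\rangle|=|\langle\TN(\vn)U^t\psi,U^t\psi'\rangle|=|\langle\TN(\vn)\psi,\psi'\rangle|
\]
for all $t\in\Z$. So Lemma~\ref{lem:comm} with $\vm_i=\vn A^{is}$ gives, for every $N$,
\begin{equation}\label{eq:key}
\mu_N(\vn)^8\le\frac1{K^4}\sum_{i,j,k,\ell=1}^K\e(w_{ijk\ell}/N),
\end{equation}
where, by~\eqref{eq:u},
\[
w_{ijk\ell}=u((j-i)s)-u((\ell-i)s)-u((j-k)s)+u((\ell-k)s).
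\]

Call a quadruple $(i,j,k,\ell)$ \emph{good} if the four numbers
\[
|j-i|,\quad|\ell-i|,\quad|j-k|,\quad|\ell-k|
\]
are pairwise distinct. Any other quadruple satisfies one of $12$ nontrivial linear equations, so at most $12K^3$ quadruples are not good.

For a good quadruple, let $a$ be the largest of the four numbers, so that $1\le a\le K-1$. By Lemma~\ref{lem:growth} and~\eqref{eq:u}, one of the four terms of $w_{ijk\ell}$ has modulus $\asymp\rho^{as}$, while the other three are $O(\rho^{(a-1)s})$. For large $x$ we therefore have $|w_{ijk\ell}|\asymp\rho^{as}$, and then~\eqref{eq:size} yields
\[
x^2\le|w_{ijk\ell}|\le x^{6K}.
\]

Now sum~\eqref{eq:key} over $x<N\le2x$. Using Lemma~\ref{lem:vdc} with $C=6K$ for the good quadruples, and the trivial bound for the others, we obtain
\[
\limsup_{x\to\infty}\frac1x\sum_{x<N\le2x}\mu_N(\vn)^8\le\frac{12}{K}.
\]
Since $K$ is arbitrary, the result follows.
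\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to extract a single set $\cN$, which is done in the usual way. Enumerate the nonzero vectors of $\Z^{2g}$ as $\vn^{(1)},\vn^{(2)},\ldots$, and put
\[
\sigma_N=\sum_{j=1}^\infty2^{-j}\mu_N(\vn^{(j)})^8,\qquad
\eta(x)=\sup_{y\ge x}\frac1y\sum_{N\le y}\sigma_N .
\]
The function $\eta$ is non-increasing, and it is positive since $\sigma_1=1$. By Proposition~\ref{prop:mean} and the bound $\mu_N\le1$, it tends to zero. Let
\[
\cN=\{N\ge1:\ \sigma_N\le\eta(N)^{1/2}\}.
\]
Every $N\le x$ outside $\cN$ has $\sigma_N>\eta(x)^{1/2}$, so there are at most $x\eta(x)^{1/2}=o(x)$ such integers. Thus $\cN$ has density $1$.

Along $\cN$ we have $\sigma_N\to0$, and so $\mu_N(\vn)\to0$ for each $\vn\ne\vzero$. Since $\TN(\vzero)$ is the identity, every $f\in C^\infty(\TT^{2g})$ satisfies
\[
\Delta_A(f,N)\le\sum_{\vn\ne\vzero}|\widehat f(\vn)|\,\mu_N(\vn).
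\]
As $\sum_{\vn}|\widehat f(\vn)|<\infty$ and $\mu_N\le1$, dominated convergence gives~\eqref{eq:QUE}. \qed

\subsection{Proof of Theorem~\ref{thm:KORS}}

Let $q\ge1$. By the first two hypotheses, $A^q$ has $2g$ distinct eigenvalues. Hence every $A^q$-invariant subspace of $\C^{2g}$ is spanned by eigenvectors of $A$, and is therefore $A$-invariant. So the third hypothesis implies~\eqref{eq:H}, and Theorem~\ref{thm:main} applies. \qed

\section{Remarks on the condition~\eqref{eq:H}}\label{sec:sharp}

This section is not needed for the proofs above. We first show, by a variant of Kelmer's construction~\cite{Kel}, that without~\eqref{eq:H} the property~\eqref{eq:QUE} fails along every infinite set.

\begin{prop}
If $A^q$ has a nonzero invariant rational isotropic subspace $E$, then there is a real $f\in C^\infty(\TT^{2g})$ with $\Delta_A(f,N)\ge1/q$ for all $N$.
\end{prop}

\begin{proof}
Let $L=E\cap2\Z^{2g}$. Since $E$ is isotropic, $\vm\mapsto\TN(\vm)$ is a representation of $L$. By~\eqref{eq:T}, for $\vm\in L$ the operator $\TN(\vm)$ is the identity if $\vm\equiv\vzero\bmod N$, and has trace zero otherwise. So the representation factors through the finite group $L/NL$, and its character has positive mean. Hence the space $V$ of fixed vectors is nonzero.

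By~\eqref{eq:egorov}, $V$ is invariant under $U_N(A)^q$, so it contains an eigenfunction $\varphi$ of $U_N(A)^q$ of norm one. We can write $\varphi=\sum_j\alpha_j\psi_j$ with at most $q$ orthonormal eigenfunctions $\psi_j$ of $U_N(A)$. Fix a nonzero $\vm\in L$ and take $f(\vx)=\cos(2\pi\vm\cdot\vx)$, which has mean zero. Then
\[
1=\langle\OPN(f)\varphi,\varphi\rangle\le\Bigl(\sum_j|\alpha_j|\Bigr)^2\Delta_A(f,N)\le q\,\Delta_A(f,N).\qedhere
\]
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} covers matrices to which Theorem~\ref{thm:KORS} does not apply. For example,
\[
A=\begin{pmatrix}7I_2&12I_2\\4I_2&7I_2\end{pmatrix}\in\Sp(4,\Z)
\]
has the double eigenvalues $7\pm4\sqrt3$. For $q\ge1$ we have $A^q=\alpha I+\beta A$ with integers $\alpha$ and $\beta\ne0$, so
\[
\omega(\vn,\vn A^q)=4\beta\,(3\,\vn_1\cdot\vn_1-\vn_2\cdot\vn_2).
\]
This does not vanish for any nonzero $\vn\in\Z^4$, since $3$ divides a nonzero sum of two squares to an even power. Hence~\eqref{eq:H} holds.
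\end{rem}

\begin{thebibliography}{99}

\bibitem{BS1} S.~Bhakta and I.~E.~Shparlinski, \emph{On quantum ergodicity for higher dimensional cat maps modulo prime powers}, arXiv:2507.00325.

\bibitem{BS2} S.~Bhakta and I.~E.~Shparlinski, \emph{On the equidistribution of eigenfunctions of higher dimensional cat maps modulo prime powers}, arXiv:2611.13720.

\bibitem{Bou1} J.~Bourgain, \emph{Mordell's exponential sum estimate revisited}, J. Amer. Math. Soc. \textbf{18} (2005), 477--499.

\bibitem{Bou2} J.~Bourgain, \emph{A remark on quantum ergodicity for CAT maps}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{1910}, Springer, 2007, 89--98.

\bibitem{BdB} A.~Bouzouina and S.~De Bi\`evre, \emph{Equipartition of the eigenfunctions of quantized ergodic maps on the torus}, Comm. Math. Phys. \textbf{178} (1996), 83--105.

\bibitem{FND} F.~Faure, S.~Nonnenmacher and S.~De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. \textbf{239} (2003), 449--492.

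\bibitem{GHG} C.~de Gois, K.~Hansenne and O.~G\"uhne, \emph{Uncertainty relations from graph theory}, arXiv:2207.02197.

\bibitem{HB} J.~H.~Hannay and M.~V.~Berry, \emph{Quantization of linear maps on a torus -- Fresnel diffraction by a periodic grating}, Physica D \textbf{1} (1980), 267--290.

\bibitem{HO} M.~B.~Hastings and R.~O'Donnell, \emph{Optimizing strongly interacting fermionic Hamiltonians}, Proc. 54th ACM Symposium on Theory of Computing, 2022.

\bibitem{HeBr} D.~R.~Heath-Brown, \emph{A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value}, arXiv:1601.04493.

\bibitem{Kel} D.~Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus}, Ann. of Math. (2) \textbf{171} (2010), 815--879.

\bibitem{KORS} P.~Kurlberg, A.~Ostafe, Z.~Rudnick and I.~E.~Shparlinski, \emph{On quantum ergodicity for higher dimensional cat maps}, arXiv:2411.05997.

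\bibitem{KR} P.~Kurlberg and Z.~Rudnick, \emph{On quantum ergodicity for linear maps of the torus}, Comm. Math. Phys. \textbf{222} (2001), 201--227.

\bibitem{NT} H.~Narnhofer and W.~Thirring, \emph{$C^*$-dynamical systems that are asymptotically highly anticommutative}, Lett. Math. Phys. \textbf{35} (1995), 145--154.

\bibitem{OSV} A.~Ostafe, I.~E.~Shparlinski and J.~F.~Voloch, \emph{Equations and character sums with matrix powers, Kloosterman sums over small subgroups, and quantum ergodicity}, Int. Math. Res. Not. (2023).

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
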